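\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\Hs}{\mathbf{H}_\sigma}
\newcommand{\Vs}{\mathbf{V}_\sigma}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Et}{\mathcal{E}_{\mathrm{tot}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\allowdisplaybreaks

\begin{document}

\begin{center}
\large\textbf{A SHORT PROOF OF WELL-POSEDNESS FOR A\\ NAVIER--STOKES--CAHN--HILLIARD SYSTEM WITH SURFACTANT}
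\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We give a short proof of the well-posedness theorem of Di Primio, Grasselli and Wu for a diffuse-interface model of two-phase flow with surfactant. The model couples the Navier--Stokes system with a sixth-order Cahn--Hilliard equation and with a fourth-order one that has a singular potential. In dimensions two and three there is a global weak solution satisfying the energy inequality. In dimension two it is unique and satisfies the energy equality. The original construction penalizes the energy and takes three successive limits. We use no penalization and take one limit, by tying the regularization of the potential to the first eigenvalue that the Galerkin scheme discards. The gradient coupling is handled by a single Lipschitz estimate, which also shortens the uniqueness proof. The same scheme gives the strong solutions.
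\end{abstract}

\tableofcontents

\section{Introduction}

A surfactant gathers at the interface between two fluids and lowers the surface tension there. Diffuse-interface models describe this with two order parameters, the concentration difference $\phi$ of the fluids and the concentration $\rho$ of the surfactant. Laradji et al.\ \cite{LGGZ} expressed the attraction to the interface by a term proportional to $-\rho|\nabla\phi|^2$ in the free energy. Komura and Kodama \cite{KK} added a term $|\Delta\phi|^2$, and Engblom et al.\ \cite{EDAT} proposed a Flory--Huggins potential with a gradient term for $\rho$. Combining these choices, Di Primio, Grasselli and Wu \cite{DGW} studied the energy
\begin{equation}\label{total}
\Et(\uu,\phi,\rho)=\int_\Omega\Big(\frac12|\uu|^2+\frac\alpha2|\Delta\phi|^2+\frac12|\nabla\phi|^2+S_\phi(\phi)+\frac\beta2|\nabla\rho|^2+S_\rho(\rho)-\frac\theta2\rho|\nabla\phi|^2\Big)\dd x.
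\end{equation}
Here $\Omega\subset\mathbb R^d$, $d=2,3$, is a smooth bounded domain and $\uu$ is the velocity. Typical potentials are $S_\phi(s)=\frac14(s^2-1)^2$ and $S_\rho(s)=\frac{\theta_1}2[s\ln s+(1-s)\ln(1-s)]+\frac{\theta_2}2s(1-s)$ with $\theta_1>0$. Writing $D\uu$ for the symmetric gradient, the evolution in $\Omega_T=\Omega\times(0,T)$ is governed by
\begin{equation}\label{system}
\begin{cases}
\partial_t\uu+(\uu\cdot\nabla)\uu-\nabla\cdot(\nu(\phi,\rho)D\uu)+\nabla\pi=\mu\nabla\phi+\psi\nabla\rho,\qquad\nabla\cdot\uu=0,\\
\partial_t\phi+\uu\cdot\nabla\phi=\Delta\mu,\qquad\mu=\alpha\Delta^2\phi-\Delta\phi+S_\phi'(\phi)+\theta\nabla\cdot(\rho\nabla\phi),\\
\partial_t\rho+\uu\cdot\nabla\rho=\Delta\psi,\qquad\psi=-\beta\Delta\rho+S_\rho'(\rho)-\frac\theta2|\nabla\phi|^2,
\end{cases}
\end{equation}
together with
\begin{equation}\label{bcs}
\begin{cases}
\uu=\mathbf 0,\quad\partial_\nn\phi=\partial_\nn\Delta\phi=\partial_\nn\mu=\partial_\nn\rho=\partial_\nn\psi=0&\text{on }\partial\Omega\times(0,T),\\
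(\uu,\phi,\rho)|_{t=0}=(\uu_0,\phi_0,\rho_0)&\text{in }\Omega.
\end{cases}
\end{equation}

The main theorem of \cite{DGW} gives global weak solutions, which are unique if $d=2$. We know of no other proof. Later work on soluble surfactants (see \cite{OGW,GOW}) concerns a different model, whose interaction energy contains no gradient.

The obstacle to existence is that the lower bound for \eqref{total} relies on the constraint $0\le\rho\le1$, which is lost when $S_\rho$ is regularized. In \cite{DGW} a penalty $\frac\omega4|\nabla\phi|^4$ is therefore added, which puts a quasilinear term in the equation for $\mu$. The Galerkin dimension, the regularization and the penalty are then removed one after another, and the estimates are revisited at each stage. Our goal is to replace this by one scheme and one limit (see Theorem \ref{th:weak}). Three observations make this possible.
\begin{enumerate}[label=(\alph*)]
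\item The nonconvex part of the energy has a locally Lipschitz derivative on $W^{1,4}\times L^4$, and the energy space embeds compactly in this space. So the coupling is a lower-order term, and no estimate of $\phi$ beyond $H^2$ is needed to pass to the limit.
\item Let $\Pi_n$ project on the first $n$ Neumann eigenfunctions. Regularize the convex part $F$ of $S_\rho$ by cutting off $F''$ at the height $\sqrt{\lambda_{n+1}}$. The resulting potential satisfies
\[
\|(I-\Pi_n)F_n'(r)\|_{L^2}\le\|\nabla r\|_{L^2}.
\]
Thus the Galerkin equations, which see only $\Pi_nF_n'$, control all of $F_n'$. The singular term is then identified by pointwise convergence.
\item The energy is coercive as long as $\rho$ is bounded in $L^2$. A continuity argument keeps the approximate solutions in that region, so no penalty is needed.
\end{enumerate}
Observation (a) also shortens the uniqueness proof. In \cite{DGW} the capillary force is rewritten through a stress tensor, fifteen terms are estimated, and a logarithmic product inequality is combined with Osgood's lemma. Here the capillary force is bounded in one line by duality, and the conclusion follows from H\"older's inequality and the growth of the Sobolev constants. The same scheme also gives the strong solutions (see Theorem \ref{th:strong}), for which \cite{DGW} uses four parameters. We do not treat the further two-dimensional results of \cite{DGW} on continuous dependence in the energy norm and on regularization. Remark \ref{rem:every} explains how the energy inequality is to be read when $d=3$.

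Several ingredients are borrowed. The norms used for uniqueness are those of \cite{DGW}. They go back to Giorgini, Miranville and Temam \cite{GMT}, as do the treatment of the variable viscosity and the functional $\Lambda$ of Section \ref{sec:strong}. The $L^4$ bound for the Stokes pressure is due, for $d=2$, to Gal, Giorgini, Grasselli and Poiatti \cite{GGGP}; we include a proof. The last step of the uniqueness proof is Yudovich's argument \cite{Y}. The control of the mean of $\psi$ is a variant of a device from \cite{KNP,MZ}, the $L^p$ bound for $F'(\rho)$ follows \cite{Ab}, and the chain rule is modelled on \cite[Lemme 3.3]{Br}. Relating a regularization parameter to a discretization parameter is familiar in numerical analysis, although we have not seen (b) used for this purpose. Only the classical facts listed in Subsection \ref{sub:prelim} are assumed.

\medskip
\textbf{Plan of the paper.} Section \ref{sec:main} contains the notation and the statements. Weak solutions are treated in Section \ref{sec:weak} and strong solutions in Section \ref{sec:strong}.

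\section{Preliminaries and Main Results}\label{sec:main}

\subsection{Preliminaries}\label{sub:prelim}

Function spaces are taken over $\Omega$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2$, $\langle\cdot,\cdot\rangle$ for duality, and $\overline f$ for the mean of $f$. Let
\[
H^2_N=\{f\in H^2:\partial_\nn f=0\},\qquad H^4_N=\{f\in H^2_N:\Delta f\in H^2_N\}.
\]
The closures of the solenoidal test fields in $L^2$ and $H^1$ are $\Hs$ and $\Vs$. On $\Vs$ we use the norm $\|\nabla\vv\|=\sqrt2\|D\vv\|$. The Stokes operator is $\bA$, and $\NN$ is the inverse of the Neumann operator $-\Delta$ on elements of mean zero. We call $p\in[2,\infty)$ \emph{admissible} if $H^1\subset L^p$, which means $p\le6$ when $d=3$.

We use the following classical results (see \cite{BF,Gr,Si,Tr}).
\begin{enumerate}[label=\textbf{(F\arabic*)}]
\item $\NN$ is bounded from $(H^1)^*$ to $H^1$, from $H^k$ to $H^{k+2}$ for $k\ge0$, and from $L^s$ to $W^{2,s}$ for $1<s<\infty$. If $\uu\in\Hs$ and $\vv=\bA^{-1}\uu$, then $-\Delta\vv+\nabla q=\uu$ with $\overline q=0$ and $\|\vv\|_{H^2}+\|q\|_{H^1}\le C\|\uu\|$.
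\item $W^{1,4}\subset L^\infty$, and the embedding $H^1\subset L^4$ is compact, with $\|f\|_{L^4}\le C\|f\|^{1-d/4}\|f\|_{H^1}^{d/4}$. For $1\le s<d$ the trace is bounded from $W^{1,s}$ to $L^{s(d-1)/(d-s)}(\partial\Omega)$. If $d=2$, then $\|f\|_{L^s}\le C\sqrt s\,\|f\|_{H^1}$ with $C$ independent of $s\in[2,\infty)$.
\item (Aubin--Lions--Simon.) Let $B_0\subset B\subset B_1$ be Banach spaces, the first embedding being compact. Let $\partial_tf_n$ be bounded in $L^s(0,T;B_1)$ for some $s>1$. If $f_n$ is bounded in $L^2(0,T;B_0)$, it is precompact in $L^2(0,T;B)$. If it is bounded in $L^\infty(0,T;B_0)$, it is precompact in $C([0,T];B)$.
\item If $B$ is $H^1$ or $\Vs$ and $f\in L^2(0,T;B)\cap H^1(0,T;B^*)$, then $\|f\|^2$ is absolutely continuous with derivative $2\langle\partial_tf,f\rangle$.
\end{enumerate}

We collect the unknowns in pairs, $z=(\phi,\rho)$ and $m=(\mu,\psi)$, and let linear operations act componentwise. Set
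\[
V=H^1\times H^1,\qquad Z=H^2_N\times H^1,\qquad X=W^{1,4}\times L^4,\qquad Q(z)=\frac\alpha2\|\Delta\phi\|^2+\frac\beta2\|\nabla\rho\|^2,
\]
where $\alpha,\beta>0$. By \textbf{(F1)} and Poincar\'e's inequality, $\|z\|_Z^2\le C(Q(z)+|\overline z|^2)$. The embedding $Z\subset X$ is compact and $X\subset V^*$. Hence Ehrling's lemma gives, for every $\varepsilon>0$,
\begin{equation}\label{ehrling}
\|z\|_X^2\le\varepsilon Q(z)+C_\varepsilon\|z\|_{V^*}^2,\qquad z\in Z.
\end{equation}
The letters $C,c$ denote positive constants that never depend on the Galerkin index $n$.

\subsection{Main results}

The following assumptions are implied by those of \cite{DGW}.
\begin{enumerate}[label=\textbf{(H\arabic*)}]
\item $\nu\in C^1(\mathbb R^2)$ and $0<\nu_*\le\nu\le\nu^*$.
\item $S_\phi\in C^2(\mathbb R)$ and $S_\phi(s)\ge c_3s^4-c_4$ with $c_3>0$.
\item $S_\rho=\widehat S_\rho+R_\rho$, where $R_\rho\in C^2(\mathbb R)$ has bounded second derivative, $\widehat S_\rho\in C([0,1])\cap C^2((0,1))$, and $\widehat S_\rho=+\infty$ outside $[0,1]$. Moreover $\widehat S_\rho'(0^+)=-\infty$ and $\widehat S_\rho'(1^-)=\widehat S_\rho''(0^+)=\widehat S_\rho''(1^-)=+\infty$.
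\item $\alpha,\beta,\theta>0$.
\end{enumerate}

\begin{definition}\label{def}
Let $\uu_0\in\Hs$ and $z_0=(\phi_0,\rho_0)\in Z$, with $S_\rho(\rho_0)\in L^1$ and $\overline{\rho_0}\in(0,1)$. We call $(\uu,z,m)$ a \emph{weak solution} of \eqref{system}--\eqref{bcs} on $[0,T]$ if the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\uu\in L^\infty(0,T;\Hs)\cap L^2(0,T;\Vs)\cap W^{1,4/d}(0,T;\Vs^*)$.
\item $z\in L^\infty(0,T;Z)\cap H^1(0,T;V^*)$ and $m\in L^2(0,T;V)$.
\item $\phi\in L^2(0,T;H^5\cap H^4_N)$ and $\rho\in L^4(0,T;H^2_N)\cap L^2(0,T;W^{2,p})$ for every admissible $p$.
\item $0<\rho<1$, and $\mu,\psi$ are given by the formulas in \eqref{system}, a.e.\ in $\Omega_T$.
\item $\uu(0)=\uu_0$, $z(0)=z_0$, and for a.e.\ $t$
\begin{align}
\langle\partial_t\uu,\vv\rangle+((\uu\cdot\nabla)\uu,\vv)+(\nu(z)D\uu,D\vv)&=(m,\vv\cdot\nabla z)&&\forall\,\vv\in\Vs,\label{weakNS}\\
\langle\partial_tz,\xi\rangle+(\uu\cdot\nabla z,\xi)+(\nabla m,\nabla\xi)&=0&&\forall\,\xi\in V.\label{weakCH}
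\end{align}
\end{enumerate}
\end{definition}

This is the definition of \cite{DGW}; by Lemma \ref{lem:ell} below, it makes no difference whether (iii) is required for one $p$ or for all. The functions $\uu$ and $z$ are weakly continuous in $\Hs$ and $Z$, and $z\in C([0,T];X)$ by \eqref{ehrling}. The mean $\overline z$ is constant in time. We denote the dissipation rate by
\[
\mathcal D=\|\sqrt{\nu(z)}D\uu\|^2+\|\nabla\mu\|^2+\|\nabla\psi\|^2.
\]

\begin{theorem}[Global weak solutions]\label{th:weak}
Assume \textbf{(H1)}--\textbf{(H4)}. For all data as in Definition \ref{def} and all $T>0$, there is a weak solution on $[0,T]$ such that
\begin{equation}\label{EI}
\Et(\uu(t),z(t))+\int_0^t\mathcal D\dd\tau\le\Et(\uu_0,z_0)\qquad\text{for every }t\in(0,T].
\end{equation}
If $d=2$, it is the only weak solution, and \eqref{EI} is an equality.
\end{theorem}

\begin{remark}\label{rem:every}
The wording of \cite[Theorem 2.1]{DGW} attributes \eqref{EI} to every weak solution, also for $d=3$. The proof there obtains \eqref{EI} by lower semicontinuity, hence for the constructed solution, and this is what we prove. We do not claim the literal three-dimensional statement. For constant $z$ it would give the energy inequality for all Navier--Stokes solutions in the class (i), which to our knowledge is an open problem. Proposition \ref{prop:chain} shows that the free energy balance does hold, with equality, for every weak solution in both dimensions.
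\end{remark}

\begin{theorem}[Strong solutions]\label{th:strong}
Assume \textbf{(H1)}--\textbf{(H4)}. Let $\uu_0\in\Vs$, $\phi_0\in H^5\cap H^4_N$ and $\rho_0\in H^2_N$, with $0<\rho_0<1$ a.e.\ and $-\beta\Delta\rho_0+\widehat S_\rho'(\rho_0)\in H^1$. Then there is $T^*>0$ such that exactly one weak solution on $[0,T^*]$ satisfies, for all admissible $p$,
\begin{gather*}
\uu\in L^\infty(0,T^*;\Vs)\cap L^2(0,T^*;H^2)\cap H^1(0,T^*;\Hs),\\
z\in L^\infty\big(0,T^*;(H^5\cap H^4_N)\times W^{2,p}\big)\cap H^1(0,T^*;Z),\\
m\in L^\infty(0,T^*;V)\cap L^2\big(0,T^*;(H^4\cap H^2_N)\times(H^3\cap H^2_N)\big).
\end{gather*}
It solves \eqref{system} a.e., with a pressure $\pi\in L^2(0,T^*;H^1)$ that is unique once $\overline\pi=0$. If $d=2$, then $T^*$ is arbitrary.
\end{theorem}

\begin{remark}
This is \cite[Theorem 2.2]{DGW} without the assumption that the potentials are of class $C^3$. The factor $\beta$ and the condition $\rho_0\in H^2_N$ are not printed in that statement, but both are used in its proof.
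\end{remark}

\section{Proof of Theorem \ref{th:weak}}\label{sec:weak}

\subsection{The structure of the free energy}

By \textbf{(H3)}, $\widehat S_\rho''$ is bounded below. Moving a quadratic polynomial from one summand to the other, we write $S_\rho=F+R$, where $F$ and $R$ satisfy \textbf{(H3)} and also $F''\ge0$ and $F(\frac12)=F'(\frac12)=0$. Then $\Et(\uu,z)=\frac12\|\uu\|^2+E(z)$, with
\[
E(z)=Q(z)+G(z)+\int_\Omega F(\rho)\dd x,\qquad G(z)=\int_\Omega\Big(\frac12(1-\theta\rho)|\nabla\phi|^2+S_\phi(\phi)+R(\rho)\Big)\dd x.
\]
The derivative $G'=(G_\phi,G_\rho)$ of $G$ on $X$ is given by
\[
\langle G_\phi(z),\eta\rangle=((1-\theta\rho)\nabla\phi,\nabla\eta)+(S_\phi'(\phi),\eta),\qquad G_\rho(z)=R'(\rho)-\frac\theta2|\nabla\phi|^2.
\]
With $Lz=(\alpha\Delta^2\phi,-\beta\Delta\rho)$, the formulas for the chemical potentials read
\begin{equation}\label{chem}
m=Lz+G'(z)+(0,F'(\rho)).
\end{equation}

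\begin{lemma}\label{lem:G}
The map $G':X\to(H^1)^*\times L^2$ is Lipschitz on bounded sets. Moreover, for every $M>0$,
\begin{equation}\label{coercive}
Q(z)+G(z)\ge\tfrac12Q(z)-C_M\qquad\text{if }z\in Z,\ \|\rho\|\le M.
\end{equation}
\end{lemma}

\begin{proof}
The terms $\rho\nabla\phi$ and $|\nabla\phi|^2$ are products of two $L^4$ functions, $R'$ is Lipschitz, and $W^{1,4}\subset L^\infty$. This proves the first claim. Next, \eqref{ehrling} applied to $(\phi,0)$ gives
\[
\frac\theta2\int_\Omega\rho|\nabla\phi|^2\dd x\le\frac{\theta M}2\|\nabla\phi\|_{L^4}^2\le\frac12Q(z)+C_M\|\phi\|^2.
\]
The quartic growth of $S_\phi$ absorbs the last term, and $|R(s)|\le C(1+s^2)$.
\end{proof}

\subsection{A regularized potential}

Let $0=\lambda_1<\lambda_2\le\dots$ be the Neumann eigenvalues of $-\Delta$. Let $W_n$ be the span of the first $n$ eigenfunctions and $\Pi_n$ the $L^2$ projection on $W_n$. This projection is also orthogonal in $H^1$ and commutes with $\Delta$ on $H^2_N$. Put $\ell_n=\sqrt{\lambda_{n+1}}$ and define $F_n\in C^2(\mathbb R)$ by
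\[
F_n(\tfrac12)=F_n'(\tfrac12)=0,\qquad F_n''=\min\{F'',\ell_n\}\ \text{ in }(0,1),\qquad F_n''=\ell_n\ \text{ elsewhere}.
\]
Integrating from $\frac12$, we obtain the following properties.
\begin{itemize}
\item $F_n$ is convex and $F_n(s)\ge\frac{\ell_n}2\dist(s,[0,1])^2$.
\item $F_n\le F_{n+1}$ on $\mathbb R$, and $F_n\to F$ on $[0,1]$.
\item In $(0,1)$, the derivatives $F_n'$ and $F'$ have the same sign, and $|F_n'|\le|F'|$.
\item On each compact subset of $(0,1)$, $F_n=F$ for large $n$.
\end{itemize}
The eigenfunction expansion gives $\|f-\Pi_nf\|\le\ell_n^{-1}\|\nabla f\|$ for $f\in H^1$. Since $0\le F_n''\le\ell_n$, we arrive at the key inequality
\begin{equation}\label{key}
\|(I-\Pi_n)F_n'(r)\|\le\|\nabla r\|,\qquad r\in H^1.
\end{equation}

\begin{lemma}\label{lem:limit}
Let $r_n\to r$ in $L^2(\Omega_T)$, and let $\nabla r_n$ and $\Pi_nF_n'(r_n)$ be bounded in $L^2(\Omega_T)$. Then $0<r<1$ a.e., and $F_n'(r_n)\rightharpoonup F'(r)$ weakly in $L^2(\Omega_T)$.
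\end{lemma}

\begin{proof}
By \eqref{key}, $F_n'(r_n)$ is bounded in $L^2(\Omega_T)$. It suffices to argue along subsequences with $r_n\to r$ a.e. Where $r\ge1$, monotonicity gives $\liminf F_n'(r_n)\ge F'(s)$ for all $s\in(0,1)$, so $F_n'(r_n)\to+\infty$. Likewise $F_n'(r_n)\to-\infty$ where $r\le0$. By Fatou's lemma both sets are null. Hence $F_n'(r_n)\to F'(r)$ a.e., and a bounded sequence in $L^2$ that converges a.e.\ converges weakly.
\end{proof}

The remaining spatial regularity will be obtained after the limit, at each fixed time.

\begin{lemma}\label{lem:ell}
Let $z\in H^2_N\times H^2_N$ with $\|z\|_Z\le M$ and $0<\rho<1$ a.e., and let $m\in V$. Suppose that
\begin{equation}\label{chemweak}
(\mu,\eta)=\alpha(\Delta\phi,\Delta\eta)+\langle G_\phi(z),\eta\rangle\quad\forall\,\eta\in H^2_N,\qquad\psi=-\beta\Delta\rho+G_\rho(z)+F'(\rho)\quad\text{a.e.}
\end{equation}
Then $\phi\in H^4_N$, \eqref{chem} holds a.e., and for every admissible $p$
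\[
\|\phi\|_{H^5}+\|\rho\|_{W^{2,p}}+\|F'(\rho)\|_{L^p}\le C_{M,p}(1+\|m\|_V).
\]
\end{lemma}

\begin{proof}
Put $K=1+\|m\|_V$. Taking $\eta=1$, and then $\eta=\NN h$ with $h\in L^2$ of mean zero, we find
\begin{equation}\label{biharm}
\alpha(\phi-\overline\phi)=\NN^2(\mu-G_\phi(z)).
\end{equation}
Since $G_\phi(z)$ is bounded in $(H^1)^*$, \textbf{(F1)} gives $\|\phi\|_{H^3}\le CK$. Therefore $f=\psi-G_\rho(z)$ satisfies
\[
\|f\|_{L^p}\le C\|f\|_{H^1}\le C\big(K+\|\nabla\phi\|_{L^\infty}\|\phi\|_{H^2}\big)\le CK.
\]
Test $-\beta\Delta\rho+F'(\rho)=f$ with $|F_n'(\rho)|^{p-2}F_n'(\rho)$, which is a nondecreasing Lipschitz function of $\rho\in[0,1]$. The Laplacian contributes a nonnegative term, so $\|F_n'(\rho)\|_{L^p}\le\|f\|_{L^p}$. Fatou's lemma and \textbf{(F1)} yield the bounds for $F'(\rho)$ and $\rho$. Finally, by the product rule,
\[
\|(1-\theta\rho)\nabla\phi\|_{H^2}\le C\big(\|\phi\|_{H^3}+\|\rho\|_{W^{2,4}}\|\phi\|_{H^2}\big)\le CK.
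\]
As $\partial_\nn\phi=0$, the functional $G_\phi(z)$ is the function $S_\phi'(\phi)-\nabla\cdot((1-\theta\rho)\nabla\phi)$, whose $H^1$ norm is at most $CK$. A second use of \eqref{biharm} finishes the proof.
\end{proof}

\subsection{The Galerkin scheme}

Let $P_n$ be the projection on the span $\mathbf W_n$ of the first $n$ Stokes eigenfunctions. We seek $\uu_n(t)\in\mathbf W_n$ and $z_n(t)\in W_n^2$ that satisfy \eqref{weakNS} for $\vv\in\mathbf W_n$ and \eqref{weakCH} for $\xi\in W_n^2$, with $m$ replaced by
\begin{equation}\label{mn}
m_n=(\mu_n,\psi_n)=Lz_n+\Pi_nG'(z_n)+(0,\Pi_nF_n'(\rho_n)).
\end{equation}
This is a system of ordinary differential equations with locally Lipschitz right-hand side. We start it from $\uu_n(0)=P_n\uu_0$ and $z_n(0)=\Pi_nz_0$. Of $z_n(0)$ we shall use only that
\begin{equation}\label{init}
z_n(0)\to z_0\ \text{ in }Z,\qquad\limsup_{n\to\infty}\int_\Omega F_n(\rho_n(0))\dd x\le\int_\Omega F(\rho_0)\dd x.
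\end{equation}
To see the second property, note that $\Pi_n\rho_0-\rho_0$ is orthogonal to $W_n$. Convexity and \eqref{key} then give
\[
\int_\Omega\big(F_n(\Pi_n\rho_0)-F_n(\rho_0)\big)\dd x\le(F_n'(\Pi_n\rho_0),\Pi_n\rho_0-\rho_0)\le\|\nabla\rho_0\|\,\|\Pi_n\rho_0-\rho_0\|\to0.
\]

Constants belong to $W_n$, so $\overline{z_n}$ is conserved. Let $E_n$ be $E$ with $F_n$ in place of $F$, and let $\mathcal D_n$ be the dissipation rate of $(\uu_n,z_n,m_n)$. By \eqref{mn}, $m_n$ is the gradient of $E_n$ on $W_n^2$. Choosing $\vv=\uu_n$ and $\xi=m_n$, we obtain
\begin{equation}\label{En}
\frac12\|\uu_n(t)\|^2+E_n(z_n(t))+\int_0^t\mathcal D_n\dd\tau=\frac12\|\uu_n(0)\|^2+E_n(z_n(0)).
\end{equation}
By \eqref{init}, the upper limit of the right-hand side is at most $\Et(\uu_0,z_0)$.

\subsection{Uniform estimates}

\begin{lemma}\label{lem:est}
For large $n$ the approximate solution exists on $[0,T]$, and there it satisfies
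\begin{gather}
\|\uu_n\|+\|z_n\|_Z\le C,\qquad\int_0^T\big(\|\nabla\uu_n\|^2+\|\nabla m_n\|^2\big)\dd t\le C,\label{est1}\\
\|m_n\|_V+\|\rho_n\|_{H^2}^2\le C(1+\|\nabla m_n\|),\label{est2}\\
\|\partial_tz_n\|_{V^*}\le C(\|\nabla\uu_n\|+\|\nabla m_n\|),\qquad\|\partial_t\uu_n\|_{\Vs^*}\le C\big(1+\|\nabla\uu_n\|^{d/2}+\|\nabla m_n\|\big).\label{est3}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $a_n(t)=\|\dist(\rho_n(t),[0,1])\|$. Since $0\le\rho_0\le1$, we have $a_n(0)\to0$. Whenever $a_n(t)\le1$, we have $\|\rho_n(t)\|\le1+|\Omega|^{1/2}$, so \eqref{coercive} and \eqref{En} give
\[
\frac12\|\uu_n(t)\|^2+\frac12Q(z_n(t))+\frac{\ell_n}2a_n(t)^2+\int_0^t\mathcal D_n\dd\tau\le C_0,
\]
with $C_0$ independent of $n$ and $t$. If $\ell_n>2C_0$, this excludes $a_n(t)=1$. By continuity, $a_n<1$ as long as the solution exists. Thus the solution is global and \eqref{est1} holds. In particular, $G'(z_n)$ is bounded in $(H^1)^*\times L^2$.

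\textbf{Step 2.} The mean $\overline{\mu_n}=\overline{S_\phi'(\phi_n)}$ is bounded. For $j\in\{0,1\}$, convexity gives $F_n'(s)(j-s)\le F_n(j)\le F(j)$. Testing the formula for $\psi_n$ with $j-\rho_n$, we get $(\psi_n,j-\rho_n)\le C$. Hence
\[
|\Omega|\,\overline{\psi_n}\,(j-\overline{\rho_n})\le C+(\psi_n-\overline{\psi_n},\rho_n)\le C(1+\|\nabla\psi_n\|).
\]
Since $\overline{\rho_n}\to\overline{\rho_0}\in(0,1)$, the two choices of $j$ bound $\overline{\psi_n}$ from both sides. Testing with $-\Delta\rho_n$ instead, and using $F_n''\ge0$, we get
\[
\beta\|\Delta\rho_n\|^2\le\|\nabla\psi_n\|\|\nabla\rho_n\|+\|G_\rho(z_n)\|\|\Delta\rho_n\|.
\]
This proves \eqref{est2}.

\textbf{Step 3.} The projections $P_n$ and $\Pi_n$ are contractions on $\Vs$ and $V$. So \eqref{est3} follows from the equations and the bounds
\[
|(\xi,\vv\cdot\nabla z_n)|\le C\|\xi\|_V\|\nabla\vv\|,\qquad|((\uu_n\cdot\nabla)\uu_n,\vv)|\le\|\uu_n\|_{L^4}^2\|\nabla\vv\|\le C\|\nabla\uu_n\|^{d/2}\|\nabla\vv\|.\qedhere
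\]
\end{proof}

\subsection{Existence of weak solutions}\label{sub:exist}

By Lemma \ref{lem:est}, a subsequence of $(\uu_n,z_n,m_n)$ converges weakly or weakly star to some $(\uu,z,m)$ in the spaces of Definition \ref{def}(i)--(ii). Also $\rho_n\rightharpoonup\rho$ in $L^4(0,T;H^2_N)$. By \textbf{(F3)},
\[
z_n\to z\ \text{ in }C([0,T];X),\qquad\uu_n\to\uu\ \text{ in }L^2(0,T;L^4)\cap C([0,T];\Vs^*).
\]
In particular the initial conditions hold. We may assume that $\nu(z_n)\to\nu(z)$ a.e. Since $\nu$ is bounded, $\nu(z_n)^sD\uu_n\rightharpoonup\nu(z)^sD\uu$ in $L^2(\Omega_T)$ for $s=\frac12,1$. The other nonlinear terms in \eqref{weakNS}--\eqref{weakCH} are, up to sign,
\[
(\uu_n\otimes\uu_n,\nabla\vv),\qquad(z_n,\vv\cdot\nabla m_n),\qquad(z_n,\uu_n\cdot\nabla\xi).
\]
Each of them contains at most one factor that converges only weakly. Taking test functions in a fixed Galerkin space and then using density, we obtain \eqref{weakNS}--\eqref{weakCH}.

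By Lemma \ref{lem:G}, $G'(z_n)\to G'(z)$ in $C([0,T];(H^1)^*\times L^2)$. Moreover,
\[
\Pi_nF_n'(\rho_n)=\psi_n+\beta\Delta\rho_n-\Pi_nG_\rho(z_n)
\]
is bounded in $L^2(\Omega_T)$. Lemma \ref{lem:limit} gives $0<\rho<1$ a.e.\ and $F_n'(\rho_n)\rightharpoonup F'(\rho)$. Thus \eqref{mn} becomes \eqref{chemweak} for a.e.\ $t$, and Lemma \ref{lem:ell} yields Definition \ref{def}(iii)--(iv). We have found a weak solution.

Now fix any $t\in(0,T]$. Then $\uu_n(t)\rightharpoonup\uu(t)$ in $\Hs$, $z_n(t)\rightharpoonup z(t)$ in $Z$, and $G(z_n(t))\to G(z(t))$. For each $k$,
\[
\liminf_{n\to\infty}\int_\Omega F_n(\rho_n(t))\dd x\ge\lim_{n\to\infty}\int_\Omega F_k(\rho_n(t))\dd x=\int_\Omega F_k(\rho(t))\dd x.
\]
The right-hand side increases to $\int_\Omega F(\rho(t))\dd x$, because $0\le\rho(t)\le1$ for every $t$ by continuity. Taking the lower limit in \eqref{En} proves \eqref{EI}.

\subsection{The energy equality}

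\begin{proposition}\label{prop:chain}
Let $d=2,3$. Every weak solution satisfies, for all $t\in[0,T]$,
\begin{equation}\label{chain}
E(z(t))+\int_0^t\big(\|\nabla m\|^2+(m,\uu\cdot\nabla z)\big)\dd\tau=E(z_0).
\end{equation}
\end{proposition}

\begin{proof}
Let $e(t)=E(z(t))$. This function is bounded and lower semicontinuous, since $Q$ is weakly lower semicontinuous and the other two terms are continuous in $t$. For a.e.\ $s$ and every $t$, put $\zeta=z(t)-z(s)$. We expand $Q$ exactly, use the convexity of $F$, and apply Lemma \ref{lem:G} to $G$. With \eqref{chem} and \eqref{ehrling}, this gives
\begin{equation}\label{semiconvex}
e(t)-e(s)\ge(m(s),\zeta)+Q(\zeta)-C\|\zeta\|_X^2\ge(m(s),\zeta)-C\|\zeta\|_{V^*}^2.
\end{equation}
Let $\partial_t^h$ be the forward difference quotient. Applying \eqref{semiconvex} to the pairs $(s,s+h)$ and $(s+h,s)$, we obtain a.e.
\[
|\partial_t^he-\langle\partial_t^hz,m\rangle|\le\big(\|m(\cdot+h)-m\|_V+Ch\|\partial_t^hz\|_{V^*}\big)\|\partial_t^hz\|_{V^*}.
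\]
The right-hand side tends to zero in $L^1_{\mathrm{loc}}(0,T)$. Hence $e$ agrees a.e.\ with an absolutely continuous function $\tilde e$ on $[0,T]$ such that $\tilde e'=\langle\partial_tz,m\rangle$.

Lower semicontinuity gives $e\le\tilde e$ everywhere. For the converse, fix $t$ and average \eqref{semiconvex} over $s$ in an interval $I\ni t$ of length $h$. Since $\|\zeta\|_{V^*}\le h^{1/2}\|\partial_tz\|_{L^2(I;V^*)}$,
\[
e(t)\ge\frac1h\int_I\tilde e\dd s-\|m\|_{L^2(I;V)}\|\partial_tz\|_{L^2(I;V^*)}-Ch.
\]
Letting $h\to0$ gives $e(t)\ge\tilde e(t)$. So $e=\tilde e$, and \eqref{chain} follows from \eqref{weakCH} with $\xi=m$.
\end{proof}

If $d=2$, then \textbf{(F4)} allows us to take $\vv=\uu$ in \eqref{weakNS}. Integrating in time and adding \eqref{chain}, we obtain equality in \eqref{EI}.

\subsection{Uniqueness of weak solutions when $d=2$}\label{sub:unique}

The next lemma and Steps 1--2 below hold for $d=2,3$. We shall use them again in Section \ref{sec:strong}.

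\begin{lemma}\label{lem:visc}
Let $a\in W^{1,4}$ with $a\ge\nu_*$, let $\uu\in\Vs$, and let $\vv=\bA^{-1}\uu$. Then
\[
(aD\uu,D\vv)\ge\frac{\nu_*}2\|\uu\|^2-C\|\nabla a\|_{L^4}\|\nabla\vv\|^{1-d/4}\|\uu\|^{1+d/4}.
\]
\end{lemma}

\begin{proof}
Let $q$ be as in \textbf{(F1)} and put $B=\|\nabla\vv\|^{1-d/4}\|\uu\|^{d/4}$. Since $-2\nabla\cdot D\vv=\uu-\nabla q$, integration by parts gives
\[
2(aD\uu,D\vv)=(a\uu,\uu)+(\uu\cdot\nabla a,q)-2(\uu,D\vv\,\nabla a).
\]
By \textbf{(F2)}, $\|\nabla\vv\|_{L^4}\le CB$. It remains to show that $\|q\|_{L^4}\le CB$. For $h\in L^2$ and $g=\NN(h-\overline h)$, we have $(\uu,\nabla g)=0$, and so
\[
(q,h)=(\nabla q,\nabla g)=(\Delta\vv,\nabla g)=\int_{\partial\Omega}\partial_\nn\vv\cdot\nabla g\dd S-(\nabla\vv,\nabla^2g).
\]
Let $\gamma=4(d-1)/d$. The trace maps $W^{1,4/3}$ into the dual of $L^\gamma(\partial\Omega)$. The $W^{1,1}$ trace inequality for $|\nabla\vv|^\gamma$ gives
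\[
\|\nabla\vv\|_{L^\gamma(\partial\Omega)}^\gamma\le C\|\nabla\vv\|_{L^{2\gamma-2}}^{\gamma-1}\|\vv\|_{H^2}\le CB^\gamma.
\]
Here $2\gamma-2=2$ if $d=2$, while for $d=3$ we used $\|f\|_{L^{10/3}}\le C\|f\|^{2/5}\|f\|_{H^1}^{3/5}$. Therefore $|(q,h)|\le CB\|g\|_{W^{2,4/3}}\le CB\|h\|_{L^{4/3}}$, as required.
\end{proof}

Let $(\uu_i,z_i,m_i)$, $i=1,2$, be weak solutions with the same data. Write $\uu=\uu_1-\uu_2$, $z=(\phi,\rho)=z_1-z_2$ and $\vv=\bA^{-1}\uu$, and set
\begin{gather*}
y^2=\|\nabla\vv\|^2+\|\phi\|^2+\|\nabla\NN\rho\|^2,\qquad w^2=\|\uu\|^2+\|\nabla\Delta\phi\|^2+\|\nabla\rho\|^2,\\
k=1+\sum_{i=1,2}\big(\|\nabla\uu_i\|+\|m_i\|_V\big),\qquad b=\|\uu_1\|_{L^4}+\|\uu_2\|_{L^4}+\|\nabla z_1\|_{L^4}.
\end{gather*}
Then $k\in L^2(0,T)$. Since $\overline z=0$, \eqref{ehrling} and Lemma \ref{lem:ell} give
\begin{equation}\label{basic}
\|\phi\|_{H^3}+\|\rho\|_{H^1}\le Cw,\qquad\|z\|_X\le\varepsilon w+C_\varepsilon y,\qquad\|z_i\|_{W^{2,4}}+\|F'(\rho_i)\|_{L^4}\le Ck.
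\end{equation}

\textbf{Step 1.} Test the difference of the equations \eqref{weakCH} with $\xi=(\phi,\NN\rho)$ and insert \eqref{chem}. The term $(F'(\rho_1)-F'(\rho_2),\rho)$ is nonnegative, and $(\uu_1\cdot\nabla\phi,\phi)=0$. By Lemma \ref{lem:G} and \eqref{basic},
\begin{align}
&\frac12\ddt\big(\|\phi\|^2+\|\nabla\NN\rho\|^2\big)+\alpha\|\nabla\Delta\phi\|^2+\beta\|\nabla\rho\|^2\notag\\
&\qquad\le\langle G'(z_1)-G'(z_2),(\Delta\phi,-\rho)\rangle-(\uu\cdot\nabla z_2,\xi)-(\uu_1\cdot\nabla\rho,\NN\rho)\le C\|z\|_Xw+Ckyw.\label{diffCH}
\end{align}

\textbf{Step 2.} Test the difference of the equations \eqref{weakNS} with $\vv$. The singular potential does not contribute, since by dominated convergence
\[
(F'(\rho_i),\vv\cdot\nabla\rho_i)=\lim_{n\to\infty}\int_\Omega\vv\cdot\nabla F_n(\rho_i)\dd x=0.
\]
We may therefore replace $m_i$ by $\tilde m_i=Lz_i+G'(z_i)$. Lemma \ref{lem:G} and \eqref{basic} give $\|\tilde m_1-\tilde m_2\|_{V^*}\le Cw$ and $\|\tilde m_2\|_{L^4}\le Ck$. So the difference of the capillary terms is
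\[
(\tilde m_1-\tilde m_2,\vv\cdot\nabla z_1)+(\tilde m_2,\vv\cdot\nabla z)\le Cw\|\nabla\vv\|\|z_1\|_{W^{2,4}}+Ck\|\vv\|_{L^4}\|\nabla z\|\le Ckyw.
\]
The convective terms contribute
\[
|(\uu_1\otimes\uu+\uu\otimes\uu_2,\nabla\vv)|\le b\|\uu\|\|\nabla\vv\|_{L^4}\le Cb\,y^{1-d/4}w^{1+d/4}.
\]
Write the difference of the viscous stresses as $\nu(z_1)D\uu+(\nu(z_1)-\nu(z_2))D\uu_2$. The $z_i$ are bounded functions, so $\|\nabla\nu(z_1)\|_{L^4}\le Cb$ and $|\nu(z_1)-\nu(z_2)|\le C|z|$. Lemma \ref{lem:visc} now gives
\[
\frac12\ddt\|\nabla\vv\|^2+\frac{\nu_*}2\|\uu\|^2\le Ckyw+Cb\,y^{1-d/4}w^{1+d/4}+CJ,\qquad J=\int_\Omega|z||\nabla\uu_2||\nabla\vv|\dd x.
\]
Adding \eqref{diffCH} and using \eqref{basic} and Young's inequality, we obtain
\begin{equation}\label{diff}
\ddt y^2+cw^2\le C\big(k^2+b^{8/(4-d)}\big)y^2+CJ.
\end{equation}

\textbf{Step 3.} Let $d=2$. Then $b^4\le Ck^2$ by \textbf{(F2)} and \eqref{basic}. Both $y$ and $\|\nabla\vv\|_{L^4}\le C\|\uu\|$ are bounded in time. For $0<\delta<1$, H\"older's inequality and \textbf{(F2)} give
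\[
J\le\|z\|_{L^{4/\delta}}\|\nabla\uu_2\|\|\nabla\vv\|^{1-\delta}\|\nabla\vv\|_{L^4}^\delta\le C\delta^{-1/2}wk\,y^{1-\delta}.
\]
Thus \eqref{diff} implies $\ddt y^2\le C_1\delta^{-1}k^2y^{2(1-\delta)}$, with $C_1$ independent of $\delta$. Hence $\ddt(y^2+\kappa)^\delta\le C_1k^2$ for every $\kappa>0$, and so
\[
y(t)^{2\delta}\le y(s)^{2\delta}+C_1\int_s^tk^2\dd\tau,\qquad0\le s\le t\le T.
\]
If $y(s)=0$ and the last term is at most $\frac12$, then $y(t)^2\le2^{-1/\delta}$ for all $\delta$, that is, $y(t)=0$. Finitely many such intervals cover $[0,T]$, and $y(0)=0$. Therefore $\uu_1=\uu_2$ and $z_1=z_2$, and \eqref{chem} gives $m_1=m_2$. Theorem \ref{th:weak} is proved.\hfill$\square$

\section{Proof of Theorem \ref{th:strong}}\label{sec:strong}

\subsection{The approximating scheme}

Only the values of $\nu$ on $\mathbb R\times[0,1]$ enter the problem. We may thus replace $\nu$ by $\nu(s_1,\chi(s_2))$, where $\chi\in C_c^\infty(\mathbb R)$ is the identity on $[0,1]$. Then $|\nabla\nu(z_n)|\le C|\nabla z_n|$, because $\phi_n$ is bounded.

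We keep the scheme of Section \ref{sec:weak} and change only $\rho_n(0)$. By assumption, $f_0=-\beta\Delta\rho_0+\rho_0+F'(\rho_0)$ belongs to $H^1$. Let $\rho_n(0)=r_n$ be the minimizer on $W_n$ of $\frac\beta2\|\nabla r\|^2+\frac12\|r\|^2+\int_\Omega F_n(r)\dd x-(f_0,r)$. Then
\begin{equation}\label{rn}
-\beta\Delta r_n+r_n+\Pi_nF_n'(r_n)=\Pi_nf_0.
\end{equation}
Testing with $r_n-\frac12$ and with $-\Delta r_n$ bounds $r_n$ in $H^2$. So $\Pi_nF_n'(r_n)$ is bounded in $L^2$. By Lemma \ref{lem:limit}, applied to functions independent of time, every weak limit point $r\in H^2_N$ solves $-\beta\Delta r+r+F'(r)=f_0$. Monotonicity forces $r=\rho_0$, and hence $r_n\to\rho_0$ in $H^1$. Also, $F_n'(r_n)$ is bounded in $L^2$ and
\[
\int_\Omega F_n(r_n)\dd x\le\int_\Omega F(\rho_0)\dd x+(F_n'(r_n),r_n-\rho_0).
\]
Thus \eqref{init} holds, and Lemma \ref{lem:est} and Subsection \ref{sub:exist} apply.

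Since $z_n(0)$ is bounded in $H^3\times H^2$ and $H^2$ is an algebra, $G'(z_n(0))$ is bounded in $V$. By \eqref{mn} and \eqref{rn},
\[
m_n(0)=(\alpha\Pi_n\Delta^2\phi_0,\ \Pi_nf_0-r_n)+\Pi_nG'(z_n(0))
\]
is bounded in $V$. Finally, $\|\nabla\uu_n(0)\|\le\|\nabla\uu_0\|$.

\subsection{Uniform estimates}

We drop the index $n$ from the approximate solution and set
\[
K=1+\|\nabla\uu\|^2+\|\nabla m\|^2,\qquad\mathcal H=K+\|\bA\uu\|^2+\|\partial_t\uu\|^2+\|\partial_tz\|_Z^2,\qquad\mathcal R=K^{1/2}\mathcal H^{(4+d)/8}.
\]
Lemma \ref{lem:est} and \textbf{(F2)} give
\[
\|\uu\|_{L^4}+\|\nabla z\|_{L^4}\le CK^{d/8},\qquad\|m\|_{L^4}+\|\nabla\uu\|_{L^4}\le CK^{(4-d)/8}\mathcal H^{d/8}.
\]
Each cubic term below contains one factor from each of these two groups, and a third factor whose $L^2$ norm is at most $\mathcal H^{1/2}$. It is therefore bounded by $C\mathcal R$.

Differentiate \eqref{mn} in time. Using $F_n''\ge0$, Lemma \ref{lem:G}, \eqref{ehrling} and \eqref{est3}, we find
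\[
(\partial_tm,\partial_tz)\ge2Q(\partial_tz)-C\|\partial_tz\|_X^2\ge c\|\partial_tz\|_Z^2-CK.
\]
So the choice $\xi=\partial_tm$ in \eqref{weakCH} gives
\[
\ddt\Big(\frac12\|\nabla m\|^2+(\uu\cdot\nabla z,m)\Big)+c\|\partial_tz\|_Z^2\le CK+(\partial_t\uu\cdot\nabla z+\uu\cdot\nabla\partial_tz,m)\le CK+C\mathcal R.
\]
Next take $\vv=\bA\uu\in\mathbf W_n$ in \eqref{weakNS}, and apply Lemma \ref{lem:visc} to the pair $(\bA\uu,\uu)$. This yields
\[
\frac12\ddt\|\nabla\uu\|^2+\frac{\nu_*}2\|\bA\uu\|^2\le C\mathcal R.
\]
Finally, take $\vv=\partial_t\uu$ and use $\nabla\cdot(\nu(z)D\uu)=\frac12\nu(z)\Delta\uu+D\uu\,\nabla\nu(z)$. This yields
\[
\|\partial_t\uu\|^2\le C\|\bA\uu\|^2+C\mathcal R.
\]

Since $|(\uu\cdot\nabla z,m)|\le C\|\uu\|_{L^4}\|m\|_V\le CK^{(4+d)/8}\le\frac14K+C_2$, the function
\[
\Lambda=\tfrac12K+(\uu\cdot\nabla z,m)+C_2
\]
satisfies $\frac14K\le\Lambda\le CK$. Add the first two inequalities and a small multiple of the third. By Young's inequality, $\mathcal R\le\varepsilon\mathcal H+C_\varepsilon K^{4/(4-d)}$, and we obtain
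\begin{equation}\label{Lambda}
\ddt\Lambda+c\mathcal H\le C\Lambda^{4/(4-d)},\qquad\Lambda(0)\le C.
\end{equation}

\subsection{Existence of strong solutions}

If $d=2$, then \eqref{Lambda}, the bound $\int_0^T\Lambda\dd t\le C$ and Gronwall's lemma control $\Lambda$ on $[0,T]$, and we take $T^*=T$. If $d=3$, comparison with $\Lambda'=C\Lambda^4$ controls $\Lambda$ on an interval $[0,T^*]$ independent of $n$. In both cases $\int_0^{T^*}\mathcal H\dd t\le C$.

The weak solution of Subsection \ref{sub:exist} inherits these bounds. Thus $\uu$ has the stated regularity, $z\in H^1(0,T^*;Z)$ and $m\in L^\infty(0,T^*;V)$. Lemma \ref{lem:ell} gives $z\in L^\infty(0,T^*;H^5\times W^{2,p})$. It follows that $\partial_tz+\uu\cdot\nabla z\in L^2(0,T^*;H^2\times H^1)$, so \eqref{weakCH} and \textbf{(F1)} give the regularity of $m$. All terms of the momentum equation other than $\nabla\pi$ lie in $L^2(\Omega_{T^*})$, and the Helmholtz decomposition provides $\pi$.

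\subsection{Uniqueness of strong solutions}

Only the case $d=3$ remains. For two strong solutions, the function $b$ in \eqref{diff} is bounded, and
\[
J\le\|z\|_{L^4}\|\nabla\uu_2\|_{L^4}\|\nabla\vv\|\le C\|\uu_2\|_{H^2}\,yw.
\]
Hence $\ddt y^2\le C(k^2+\|\uu_2\|_{H^2}^2)y^2$, and Gronwall's lemma gives $y=0$. Theorem \ref{th:strong} is proved.\hfill$\square$

\end{document}
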